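\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathbf I}
\newcommand{\T}{\mathbf T}
\newcommand{\vv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}

\title{Property (T) for quantized real simple Lie groups}
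\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Abstract.} Let $G$ be a noncompact real simple Lie group with Kazhdan's property (T), and let $G_q$, $0<q<1$, be its quantization through the Drinfel'd double of a quantum symmetric pair. We prove that $G_q$ has property (T). This was known for complex $G$. The proof uses the invariance of spherical vectors under relative braid group operators. It gives a quantum form of Moore's ergodicity theorem, and an explicit spectral gap for $Sp(n,1)$ and $F_{4(-20)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A locally compact group has property (T) if the trivial representation is an isolated point of its unitary dual. Simple Lie groups of real rank at least two have this property, a result that goes back to Kazhdan. By a theorem of Kostant \cite{Kos}, so do the rank one groups $Sp(n,1)$, $n\geq2$, and $F_{4(-20)}$. The groups $SO(n,1)$ and $SU(n,1)$ do not; see \cite{BHV}.

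Complex groups are quantized by Drinfel'd doubles of compact quantum groups. For these, Arano proved property (T) first for $SL(2n+1,\C)$ \cite{Ara18} and then for all simple groups of rank at least two \cite{Ara17}; type $\mathsf G_2$ is also due to Jones \cite{Jon}. Popa and Vaes used Arano's result to construct subfactors with property (T) that do not come from discrete groups \cite{PV}.

Real groups were quantized more recently, by De Commer and Dzokou Talla \cite{DDa,DC}, starting from Letzter's quantum symmetric pairs. The unitary dual has been determined for $SL(2,\R)$ \cite{DDb}. On the compact side, the zonal spherical functions have been identified with Macdonald--Koornwinder polynomials \cite{Let04,Sch,Han}, but this does not tell which spherical representations of the noncompact group are unitary. As far as we know, property (T) has not been established for any quantized noncompact simple group that is not complex. We establish it whenever the classical group has it.

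\subsection{The basic idea}
Let $(\U,\B)$ be a quantum symmetric pair. In \cite{Mee}, Meereboer derives symmetries of spherical functions from the following observation. A one-dimensional $\B$-submodule of a simple $\U$-module is determined by its character. The braid group operators of Wang and Zhang \cite{WZ} preserve this character, so they act on the submodule by scalars. The resulting identities can be checked in rank one.

We apply this observation to infinite dimensional representations. The scalars can be normalized to $1$, and then the braid group operators act on every unitary representation of $G_q$, as the Weyl group elements of a maximal compact subgroup do classically. They permute certain operators $z_\lambda$, built from spherical vectors, which take the place of the split torus. These operators are not unitary. However, relative Weyl group invariance determines the extremal components of the spherical vectors, and this forces $z_\lambda$ to be power bounded. The two facts give a Mautner phenomenon.

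In higher rank we then follow a classical pattern \cite{BW,BHV}. Failure of property (T) produces a cocycle whose matrix coefficients do not decay along a wall, and the Mautner phenomenon rules this out. In rank one there are no walls. There, the invariance of spherical vectors makes a three-dimensional braid group representation rigid, and we read off the spectral gap from it.

\subsection{Results}
Let $0<q<1$, and let $G$ be a noncompact real form of a simply connected complex semisimple group whose real Lie algebra $\mathfrak g_\R$ is simple. The quantization $G_q$ is recalled in Section \ref{sec:real}; it is built from a standard quantum symmetric pair. We write $\Lambda$ for the lattice of spherical weights, $\Lambda^-$ for its antidominant part, and $r_i$ for the simple reflections of the relative Weyl group.

\begin{theorem}[Proposition \ref{prop:conj}]
On each unitary $G_q$-module there are invertible operators $\T_i$ with $z_{r_i\lambda}=\T_i^{-1}z_\lambda\T_i$ for all $\lambda\in\Lambda^-$.
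\end{theorem}

From this we obtain an analog of Moore's ergodicity theorem \cite{Moo}.

\begin{theorem}[Theorem \ref{thm:moore}]
Let $0\neq\lambda\in\Lambda^-$. In a unitary representation of $G_q$, the vectors fixed by $z_\lambda$ form a subrepresentation, on which every $z_\mu$ with $\mu\in\Lambda^-$ has finite order.
\end{theorem}

The main result is the following.

\begin{theorem}[Theorems \ref{thm:high} and \ref{thm:one}]\label{thm:main}
If $\mathfrak g_\R$ is not isomorphic to $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, then $G_q$ has property (T) for every $0<q<1$.
\end{theorem}

This has a consequence for the compact dual $U/K$ that is false at $q=1$, where the heat semigroup is a counterexample.

\begin{theorem}[Corollary \ref{cor:markov}]
Under the same hypothesis, the eigenvalues of the generator of any $U_q$-equivariant Markov semigroup on the quantum symmetric space $U_q/K_q$ form a bounded set.
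\end{theorem}

We do not treat the converse of Theorem \ref{thm:main}. Property (T) is known to fail for quantum $SL(2,\C)$ and $SL(2,\R)$ \cite{DFY,DDb}.

\subsection{Organization}
Section \ref{sec:prelim} fixes conventions and states the results that we quote. Section \ref{sec:sph} concerns spherical vectors in finite dimensional modules. Section \ref{sec:torus} transfers their properties to unitary modules. Property (T) is proved in Section \ref{sec:T}. Appendix \ref{app} contains a computation for the two rank one families.

\section{Quantum symmetric pairs and quantized real groups}\label{sec:prelim}

\subsection{Quantum groups and weight modules}
Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, $i\in\I$, weight lattice $X$, Weyl group $W$ and Weyl vector $\rho$. Short roots have squared length $2$. Let $\U$ be the quantized enveloping algebra over $\C$, with generators $E_i,F_i$ and $K_\mu$, $\mu\in X$, and put $K_i=K_{\alpha_i}$. It is a Hopf $*$-algebra with
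\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad E_i^*=F_iK_i,\quad K_\mu^*=K_\mu .
\]
The antipode satisfies $S^2=\mathrm{Ad}(K_{-2\rho})$. For $J\subset\I$, the elements $E_j,F_j,K_j^{\pm1}$ with $j\in J$ generate $\U_J$. The $K_\mu$ span $\U^0$.

A \emph{weight module} is a finite dimensional module graded by $X$, with $K_\mu$ acting in degree $\nu$ by $q^{(\mu,\nu)}$. It has an invariant inner product, which we take antilinear in the first argument. We write $x_\mu$ for the component of weight $\mu$ of a vector $x$.

Simple modules are labeled by their \emph{lowest} weights. For antidominant $\lambda$, the module $L(\lambda)$ has a lowest weight unit vector $v_\lambda$. We identify $L(\lambda+\mu)$ with the submodule of $L(\lambda)\otimes L(\mu)$ generated by $v_\lambda\otimes v_\mu$, and denote the orthogonal projection onto it by $P$.

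On vectors $x,y$ of weights $\mu,\nu$ the $R$-matrix is given by
\begin{equation}\label{eq:R}
R(x\otimes y)=q^{-(\mu,\nu)}\sum_{\gamma\geq0}R_\gamma(x\otimes y),\qquad R_0=1,\quad R_\gamma\in\U^-_{-\gamma}\otimes\U^+_\gamma .
\end{equation}
The map $\hat R=R\circ\mathrm{flip}$ is $\U$-linear, and $R^*=R_{21}$. On a summand $L(\nu)$ of $L(\lambda)\otimes L(\mu)$ we have
\begin{equation}\label{eq:RR}
\hat R^2=RR^*=q^{c(\lambda)+c(\mu)-c(\nu)},\qquad\text{where}\quad c(\nu)=(\nu,\nu-2\rho).
\end{equation}
See \cite[Ch.\ 7]{Jan} and \cite[Ch.\ 2]{NT}.

\subsection{The quantized function algebra}
The matrix coefficients $c_{f,x}(u)=\langle f,ux\rangle$ of weight modules span a Hopf $*$-algebra $\cA$, with product $c_{f,x}c_{f',x'}=c_{f\otimes f',x\otimes x'}$. Given a $*$-representation of $\cA$ on $H$ and a weight module $V$ with orthonormal basis $(e_j)$, the operator
\[
\mathbb U_V(\xi\otimes x)=\sum_jc_{e_j,x}\xi\otimes e_j
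\]
on $H\otimes V$ is unitary and natural in $V$. On the universal $C^*$-completion $C(U_q)$ of $\cA$, the counit is bounded and the Haar state $\int$ is faithful \cite[Sec.\ 2.7]{NT}. We need the following part of Soibelman's classification.

\begin{thm}[\cite{Soi}]\label{thm:soi}
For each irreducible representation $\pi$ of $C(U_q)$ there is $w\in W$ such that:
\begin{enumerate}[(i)]
\item $\pi(c_{f,v_\lambda})\neq0$ for all antidominant $\lambda$ and $0\neq f\in L(\lambda)_{w\lambda}$;
\item if $w$ lies in the parabolic subgroup $W_J$, then $\pi$ kills every $a\in\cA$ that vanishes on $\U_J\U^0$.
\end{enumerate}
\end{thm}

\subsection{Quantum symmetric pairs}
Let $(\I,\I_\bullet,\tau)$ be a Satake diagram, and put $\I_\circ=\I\setminus\I_\bullet$ and $\Theta=-w_\bullet\tau$. The vectors $\beta_i=\alpha_i-\Theta\alpha_i$, one for each $\tau$-orbit in $\I_\circ$, form a basis of $\mathfrak a^*=\{\mu\in\R X:\Theta\mu=-\mu\}$. Their number is the \emph{rank}. The relative Weyl group $W^\Sigma\subset W$ is generated by the elements $r_i=w_{\{i,\tau i\}\cup\I_\bullet}w_\bullet$, and $r_i$ acts on $\mathfrak a^*$ as the reflection in $\beta_i$.

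The standard quantum symmetric pair subalgebra $\B$ is generated by $\U_{\I_\bullet}$, the $K_\mu$ with $\Theta\mu=\mu$, and
\[
B_i=F_i+c_iT_{w_\bullet}(E_{\tau i})K_i^{-1},\qquad i\in\I_\circ .
\]
Here $c_i\in\C^\times$, and $c_i=c_{\tau i}$ if $(\alpha_i,\Theta\alpha_i)=0$. We have $\Delta(\B)\subset\B\otimes\U$ \cite{Kol14}. Each $\tau$-stable $J\supset\I_\bullet$ gives a pair $(\U_J,\B_J)$ with $\B_J\subset\B$. For $J=\{i,\tau i\}\cup\I_\bullet$ we write $(\U_i,\B_i)$. Throughout, the $c_i$ are any parameters for which all $\B_i$, and hence $\B$, are stable under $*$. Such parameters exist for every Satake diagram \cite{DNTY,DM}.

A vector $v$ is \emph{spherical} if $bv=\epsilon(b)v$ for all $b\in\B$. Tensor products of spherical vectors are spherical. Set
\[
\Lambda=\{\mu\in X\cap\mathfrak a^*:\ \langle\alpha_i^\vee,\mu\rangle\text{ is even whenever }\Theta\alpha_i=-\alpha_i\}.
\]
This lattice is $W^\Sigma$-stable. Its antidominant part $\Lambda^-$ is a finitely generated monoid that meets each orbit once.

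\begin{lem}\label{lem:CH}
The module $L(\lambda)$ has a nonzero spherical vector if and only if $\lambda\in\Lambda^-$. In that case its spherical vectors are the multiples of a vector $\vv^\lambda$ with lowest component $v_\lambda$, and all weights of $\vv^\lambda$ lie in $\Lambda$.
\end{lem}
\begin{proof}
Let $v\neq0$ be spherical. A component of $v$ of minimal weight is killed by all $F_i$, so the lowest component is nonzero and determines $v$, as in \cite[Sec.\ 4.1]{Mee}. Invariance under the $K_\mu\in\B$ puts the weights of $v$ in $\mathfrak a^*$. If $\Theta\alpha_i=-\alpha_i$, then $B_i=F_i+c_iE_iK_i^{-1}$ is invertible on simple $\U_{\{i\}}$-modules of even dimension, which gives the parity condition. For an indeterminate $q$, existence is Letzter's theorem \cite[Thm.\ 3.4]{Let03}. It persists under specialization, because the rank of a linear system can only drop.
\end{proof}

In particular,
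\begin{equation}\label{eq:cartan}
P(\vv^\lambda\otimes\vv^\mu)=\vv^{\lambda+\mu}.
\end{equation}

We use the rank one braid group operator in the form of the universal $K$-matrix. It differs from the operator of \cite{WZ} by factors from the completions of $\U^0$ and $\U_{\I_\bullet}$. In rank one, the diagram automorphism $\tau_1=-w_0\tau$ preserves $\B$.

\begin{thm}[{\cite[Cor.\ 7.7, Thm.\ 9.5]{BK}, \cite{Kol20}}]\label{thm:K}
Let the rank be one. There is an invertible operator $\cK$, natural on weight modules, with the following properties.
\begin{enumerate}[(i)]
\item $\cK b=\tau_1(b)\cK$ for all $b\in\B$.
\item $\Delta(\cK)=\mathcal R(\cK\otimes1)$, where $\mathcal R=R(1\otimes\cK)(\tau_1\otimes\id)(R_{21})$. The first leg of $\mathcal R$ lies in $\B$.
\item $\cK$ maps $V_\mu$ into $\bigoplus_{\nu\geq w_\bullet w_0\mu}V_\nu$.
\end{enumerate}
\end{thm}

For arbitrary parameters $c_i$ see \cite{AV22,AV25}. The matrix entries of $\cK$ have no poles for $0<q<1$, so the statements specialize to our $q$, cf.\ \cite{DNTY,DM}.

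\subsection{Quantized real groups}\label{sec:real}
Put $\cO_\lambda=\{c_{f,\vv^\lambda}:f\in L(\lambda)\}$. Then $\cO=\bigoplus_{\lambda\in\Lambda^-}\cO_\lambda$ is a $*$-subalgebra of $\cA$ with $\Delta(\cO)\subset\cA\otimes\cO$. It is the algebra of functions on $U_q/K_q$. Write $(a\triangleleft u)(u')=a(uu')$. The \emph{Drinfel'd double} of the pair is the $*$-algebra $\cD\cong\cO\otimes\B$ generated by $\cO$ and $\B$, subject to the equivalent relations
\begin{equation}\label{eq:cross}
ab=b_{(1)}\,(a\triangleleft b_{(2)}),\qquad ba=(a\triangleleft S^{-1}(b_{(2)}))\,b_{(1)}.
\end{equation}
The two counits combine to a $*$-character $\epsilon$ of $\cD$, the \emph{trivial representation}.

\begin{defi}
Let $G$ be the real form given by the Satake diagram. A \emph{unitary $G_q$-module} is a pre-Hilbert space $H$ with a $*$-action of $\cD$, which as a $\B$-module is a sum of $\B$-submodules of weight modules. The $C^*$-algebra $C^*(G_q)$ is the closed span of the operators $xe_\delta$ on the universal unitary module, where $x\in\cD$ and $e_\delta$ is the projection onto a $\B$-isotypic component. We say that $G_q$ has \emph{property (T)} if $\epsilon$ is isolated in the spectrum of $C^*(G_q)$.
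\end{defi}

This is the $C^*$-algebra of \cite{DDa,DC}. Those papers use left coideals, and the unitary antipode translates between the two conventions. The operators from $\cO$ are bounded, because $\sum_jc_{e_j,v}^*c_{e_j,v}=\|v\|^2$. We write $\bar H$ for the completion of $H$.

Let $\B^+=\B\cap\ker\epsilon$. By \eqref{eq:cross}, the algebra $\B$ acts on $\cD/\cD\B^+\cong\cO$ by $b\cdot a=a\triangleleft S^{-1}(b)$. This is the restriction of a sum of weight modules. Hence every subquotient of $\cD/\cD\B^+$ with an invariant inner product is a unitary module.

\section{Spherical vectors}\label{sec:sph}
This section describes the distribution of the weights of $\vv^\lambda$ and normalizes the braid group operators. The Satake diagram is arbitrary, so the results also apply to the pairs $(\U_J,\B_J)$.

\subsection{Relative Weyl group invariance}
The next lemma is Letzter's invariance theorem \cite[Thm.\ 5.3]{Let03}. We adapt the rank one argument of \cite{Mee} to real $q$.

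\begin{lem}\label{lem:W}
The function $\mu\mapsto q^{-(\rho,\mu)}\|\vv^\lambda_\mu\|^2$ on $\Lambda$ is $W^\Sigma$-invariant.
\end{lem}
\begin{proof}
Let $v=\vv^\lambda$, and first let the rank be one. The dual module consists of the functionals $\bar x=\langle x,\cdot\rangle$, with
\begin{equation}\label{eq:dual}
u\bar x=\overline{S^{-1}(u^*)x},\qquad\langle\bar x,\bar y\rangle=\langle y,K_{-2\rho}x\rangle .
\end{equation}
For $b\in\B$ we have
\begin{equation}\label{eq:Sinv}
S^{-1}(b)v=S^{-1}(b_{(2)})b_{(1)}v=\epsilon(b)v,
\end{equation}
so $\bar v$ is spherical. The lowest weight of the dual therefore lies on the same half-line as $\lambda$. It has the same length, so $L(\lambda)$ is self-dual. Lemma \ref{lem:CH} gives $C>0$ with $\|v_{-\mu}\|^2=Cq^{-2(\rho,\mu)}\|v_\mu\|^2$ for all $\mu$. Applying this twice shows that $C=1$.

In general, decompose $L(\lambda)$ orthogonally into simple $\U_i\U^0$-modules. Each component of $v$ is spherical for $\B_i$, and its weights lie on a line parallel to $\beta_i$. The Weyl vectors of $\U$ and $\U_i$ have the same product with $\beta_i$. So the rank one case gives invariance under $r_i$.
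\end{proof}

The zonal spherical functions $\varphi_\lambda=\|\vv^\lambda\|^{-2}c_{\vv^\lambda,\vv^\lambda}$ span the subalgebra $\cH\subset\cO$ of $\B$-biinvariant functions. By Lemma \ref{lem:W} and triangularity, restriction to $\U^0$ followed by a $\rho$-shift is an algebra isomorphism
\begin{equation}\label{eq:HC}
\cH\to\C[\Lambda]^{W^\Sigma},\qquad\varphi_\lambda\mapsto\|\vv^\lambda\|^{-2}\sum_\mu q^{-(\rho,\mu)}\|\vv^\lambda_\mu\|^2e^\mu .
\end{equation}

\subsection{Boundedness}
Fix an antidominant $\lambda\neq0$. Let $\mathfrak A$ be the $\ell^1$-direct sum of the Hilbert spaces $L(n\lambda)$, $n\geq0$. It is a unital Banach algebra under $xy=P(x\otimes y)$.

Let $\mu$ be a weight of $L(\lambda)$. To the weight space $L(n\lambda)_\nu$ attach the integer $k=n(\lambda,\lambda)-(\mu,\nu)$. By the Cauchy--Schwarz inequality $k\geq0$, with equality only if $n=0$, or $\mu\in W\lambda$ and $\nu=n\mu$. Multiplication by $q^k$ defines an endomorphism $\sigma_\mu$ of $\mathfrak A$. The weight spaces with $k>0$ span a closed ideal $\mathfrak I_\mu$, on which $\sigma_\mu$ has norm at most $q$.

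On $L(n\lambda)\otimes L(\lambda)$ we have $P\hat R=q^{-n(\lambda,\lambda)}P$. So \eqref{eq:R} gives, for $x\in L(\lambda)_\mu$ and $u\in L(n\lambda)$,
\begin{equation}\label{eq:comm}
ux-x\sigma_\mu(u)\in\sum_{\mu'<\mu}L(\lambda)_{\mu'}\mathfrak A .
\end{equation}
We use these relations in the manner of Soibelman \cite{Soi} and Joseph \cite{Jos}.

\begin{lem}\label{lem:radius}
The spectral radius of $y\in L(\lambda)$ in $\mathfrak A$ is at most $\max_{\mu\in W\lambda}\|y_\mu\|$.
\end{lem}
\begin{proof}
An element of a unital algebra is invertible if it is invertible in all primitive quotients. So it suffices to bound the norm of $y$ in such a quotient $\mathfrak A/\mathfrak p$. We may assume that $L(\lambda)\not\subset\mathfrak p$. Choose $x\in L(\lambda)_\mu\setminus\mathfrak p$ with $\mu$ minimal. By \eqref{eq:comm},
\[
(xu)^n\equiv x^n\sigma_\mu^{n-1}(u)\cdots\sigma_\mu(u)u\pmod{\mathfrak p}.
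\]
For $u\in\mathfrak I_\mu$, the right side has norm at most $q^{n(n-1)/2}\|x\|^n\|u\|^n$. So the image of $x\mathfrak I_\mu$ is a right ideal of quasinilpotent elements, and hence is zero. Primitive ideals are prime, so $\mathfrak I_\mu\subset\mathfrak p$. It follows that $\mu\in W\lambda$ and $y\equiv y_\mu$ modulo $\mathfrak p$.
\end{proof}

\begin{lem}\label{lem:power}
Let $x\in L(\lambda)$ satisfy $x_\lambda=v_\lambda$, and $\|x_\mu\|<1$ for $\mu\in W\lambda\setminus\{\lambda\}$. Then $\sup_n\|x^n\|<\infty$. Moreover, there are invertible $g,g'\in1+\mathfrak I_\lambda$ with $g(1-x)=(1-v_\lambda)g'$.
\end{lem}
\begin{proof}
Put $y=x-v_\lambda\in\mathfrak I_\lambda$ and $\sigma=\sigma_\lambda$. By Lemma \ref{lem:radius}, the function $f(t)=(1-ty)^{-1}\in1+\mathfrak I_\lambda$ is holomorphic on a disc of radius greater than $1$. Since $\sigma$ contracts $\mathfrak I_\lambda$, the product
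\[
g(t)=\cdots\sigma^2(f(t))\,\sigma(f(t))\,f(t)
\]
converges on this disc and has a holomorphic inverse. We have $g(t)(1-ty)=\sigma(g(t))$, and $g(t)v_\lambda=v_\lambda\sigma(g(t))$ by \eqref{eq:comm}. Therefore
\[
g(t)(1-tx)=(1-tv_\lambda)\,\sigma(g(t)).
\]
Setting $t=1$ gives the second claim. Near $t=0$ we get $(1-tx)^{-1}=\sigma(g(t))^{-1}(1-tv_\lambda)^{-1}g(t)$. The two outer factors have summable Taylor coefficients and the middle one has bounded coefficients. This gives the first claim.
\end{proof}

\begin{prop}\label{prop:bound}
For $0\neq\lambda\in\Lambda^-$, the vector $\vv^\lambda$ satisfies the hypothesis of Lemma \ref{lem:power}. Furthermore,
\[
\sup_{\lambda\in\Lambda^-}\ \sum_{\gamma\geq0}q^{-(\rho,\gamma)/2}\|\vv^\lambda_{\lambda+\gamma}\|^2<\infty .
\]
\end{prop}
\begin{proof}
We have $W\lambda\cap\Lambda=W^\Sigma\lambda$, because each $W^\Sigma$-orbit in $\Lambda$ contains an antidominant weight. If $\lambda+\gamma$ lies in this set, then $\|\vv^\lambda_{\lambda+\gamma}\|=q^{(\rho,\gamma)/2}$ by Lemma \ref{lem:W}. So Lemma \ref{lem:power} applies to $\vv^\lambda$, and also to $x(\lambda)=\sum_\gamma q^{-(\rho,\gamma)/4}\vv^\lambda_{\lambda+\gamma}$. By \eqref{eq:cartan} we have $x(\lambda+\mu)=P(x(\lambda)\otimes x(\mu))$. Thus $\|x(\lambda)\|$ is submultiplicative and bounded on the multiples of each generator of $\Lambda^-$. Hence it is bounded.
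\end{proof}

\subsection{Asymptotics along a wall}
The \emph{mean weight} of a nonzero vector is $m(x)=\|x\|^{-2}\sum_\mu\|x_\mu\|^2\mu$. It satisfies $m(x\otimes y)=m(x)+m(y)$.

\begin{prop}\label{prop:wall}
Let $j\in\I_\circ$, and let $0\neq\lambda\in\Lambda^-$ be orthogonal to $\alpha_k$ exactly for $k\in J=\{j,\tau j\}\cup\I_\bullet$. Then
\[
\lim_{n\to\infty}\big(m(\vv^{\mu+n\lambda})-m(\vv^{n\lambda})\big)=\mu+t(\mu)\beta_j\qquad\text{for all }\mu\in\Lambda^- .
\]
The function $t$ is bounded, $t(0)=0$, and $t(\mu)>0$ if $(\mu,\beta_j)\neq0$.
\end{prop}
\begin{proof}
Let $Q$ be the orthogonal projection of $L(\mu)$ onto $\U_Jv_\mu$. Fix $\gamma\geq0$, and let $M_n$ be the weight space of $L(\mu)\otimes L(n\lambda)$ of weight $\mu+n\lambda+\gamma$. We claim that the norm of $P-Q\otimes1$ on $M_n$ tends to zero.

Let $x\in(Q\otimes1)M_n$ be a unit vector. The inverse of $\sum R_{\gamma'}$ has the same triangular form, and only its terms in $\U_J\otimes\U_J$ act nontrivially on $x$. Since $\lambda$ is orthogonal to the roots of $J$, both tensor factors of $x$ lie in sums of simple $\U_J$-modules from a finite list that does not depend on $n$. Hence $\|R^{-1}x\|\leq Cq^{n(\lambda,\mu)}$, with $C$ independent of $n$ and $x$.

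Let $x^{\gamma'}$ be the isotypic component of $x$ of type $L(\mu+n\lambda+\gamma')$. By \eqref{eq:RR},
\[
\|R^{-1}x\|^2=q^{2n(\lambda,\mu)}\sum_{0\leq\gamma'\leq\gamma}q^{2n(\lambda,\gamma')+c(\mu+\gamma')-c(\mu)}\|x^{\gamma'}\|^2 .
\]
So $\|x^{\gamma'}\|\to0$ uniformly in $x$ if $(\lambda,\gamma')<0$. If $(\lambda,\gamma')=0$, a lowest weight vector of weight $\mu+n\lambda+\gamma'$ lies in the simple $\U_J$-module $\U_Jv_\mu\otimes v_{n\lambda}$, which forces $\gamma'=0$. Thus $(1-P)(Q\otimes1)\to0$ on $M_n$. For large $n$ the projections $P$ and $Q\otimes1$ have equal rank on $M_n$: by Weyl's character formula, both ranks are the weight multiplicity of the same parabolic Verma module. The claim follows.

Apply the two projections to $\vv^\mu\otimes\vv^{n\lambda}$. The results are $\vv^{\mu+n\lambda}$ and $Q\vv^\mu\otimes\vv^{n\lambda}$. Both have norm at least $1$. By Proposition \ref{prop:bound}, their components in $M_n$ decay exponentially in $\gamma$, uniformly in $n$. By the claim, the difference of their mean weights tends to zero. So the limit in the statement is $m(Q\vv^\mu)$.

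The weights of $Q\vv^\mu$ lie in $\mu+\R_{\geq0}\beta_j$, and they include $r_j\mu$ by Lemma \ref{lem:W}. Together with Proposition \ref{prop:bound}, this gives the assertions on $t$.
\end{proof}

\subsection{Invariance under the braid group operators}
That spherical vectors are eigenvectors of these operators is the observation of \cite{Mee}; see also \cite{MS}. We show that the eigenvalues can be removed.

\begin{prop}\label{prop:T}
Let the rank be one. There is a character $\vartheta:X\to\C^\times$, acting on each weight space by its value, such that $\T=\cK\vartheta^{-1}$ has the following properties.
\begin{enumerate}[(i)]
\item $\vartheta\vv^\lambda=\vartheta(\lambda)\vv^\lambda$ and $\T\vv^\lambda=\vv^\lambda$ for all $\lambda\in\Lambda^-$.
\item $\T$ commutes with every $\B$-linear map between weight modules.
\item For each $\lambda\in\Lambda^-$ there is a highest weight vector $f\in L(\lambda)$ such that $(1\otimes\bar v_\lambda)\Delta(\T)=\T\otimes\bar f$ on $V\otimes L(\lambda)$, for all weight modules $V$.
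\end{enumerate}
\end{prop}
\begin{proof}
(i) By Theorem \ref{thm:K}(i) and Lemma \ref{lem:CH}, we have $\cK\vv^\lambda=\vartheta(\lambda)\vv^\lambda$ for a nonzero scalar $\vartheta(\lambda)$. Since $(\epsilon\otimes\id)\mathcal R=\cK$, Theorem \ref{thm:K}(ii) gives
\begin{equation}\label{eq:Kv}
\Delta(\cK)(v\otimes x)=\cK v\otimes\cK x\qquad\text{for spherical }v.
\end{equation}
So $\vartheta$ is multiplicative, and we extend it to a character of $X$. Moreover, $\vv^\lambda\otimes\vv^\mu$ is an orthogonal sum of $\vv^{\lambda+\mu}$ and of spherical vectors in summands $L(\lambda+\mu+\gamma')$ with $\gamma'>0$ and $\vartheta(\gamma')=1$.

Put $a_\gamma(\lambda)=\|\vv^\lambda_{\lambda+\gamma}\|^2$. Suppose that there is $\gamma$ with $\vartheta(\gamma)\neq1$ for which the function $a_\gamma$ is nonzero, and take a minimal one. Compare the squared norms of the components of weight $\lambda+\mu+\gamma$ in the above decomposition. By minimality, what remains is $a_\gamma(\lambda)+a_\gamma(\mu)=a_\gamma(\lambda+\mu)$. But $a_\gamma$ is bounded by Proposition \ref{prop:bound}, so it vanishes. This contradiction proves (i).

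(ii) Let $\phi:V\to V'$ be $\B$-linear. Applying $\phi\otimes1$ to the invariant vector of $V\otimes V^*$ gives a spherical vector $v\in V'\otimes V^*$. Then $\phi(x)=(1\otimes\mathrm{ev})(v\otimes x)$, and $1\otimes\mathrm{ev}$ is $\U$-linear. By (i) and \eqref{eq:Kv} we have $\Delta(\T)(v\otimes x)=v\otimes\T x$. Hence $\T\phi=\phi\T$.

(iii) By Theorem \ref{thm:K}(iii), we have $\bar v_\lambda\cK=\bar f$ for a vector $f$ of weight $w_0\lambda$. From \eqref{eq:R} we get
\[
(1\otimes\bar v_\lambda)R=K_{-\lambda}\otimes\bar v_\lambda,\qquad(1\otimes\bar f)(\tau_1\otimes\id)(R_{21})=K_{\tau\lambda}\otimes\bar f .
\]
As $\tau\lambda=\lambda$, it follows that $(1\otimes\bar v_\lambda)\Delta(\cK)=\cK\otimes\bar f$. Now multiply by $\vartheta^{-1}\otimes\vartheta^{-1}$ and rescale $f$.
\end{proof}

\section{Unitary modules and the split torus}\label{sec:torus}
Let $\lambda\in\Lambda^-$ and $\mu\in W^\Sigma\lambda$. By Lemma \ref{lem:W}, there is a unique $f\in L(\lambda)_\mu$ with $\langle f,\vv^\lambda\rangle=1$. We define
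\[
z_\mu=c_{f,\vv^\lambda}\in\cO_\lambda .
\]
Then $\epsilon(z_\mu)=1$. For $\lambda,\mu\in\Lambda^-$, equation \eqref{eq:cartan} gives $z_\lambda z_\mu=z_{\lambda+\mu}$. In this section we determine the fixed vectors of these operators.

\subsection{Braid group symmetries}

\begin{prop}\label{prop:conj}
Let $H$ be a unitary module and let $i\in\I_\circ$. There is a linear bijection $\T_i$ of $H$ with $z_\lambda\T_i=\T_iz_{r_i\lambda}$ for all $\lambda\in\Lambda^-$.
\end{prop}
\begin{proof}
Let $\T_i$ be the operator of Proposition \ref{prop:T} for $(\U_i,\B_i)$. By part (ii) of that proposition, it acts on every sum of $\B_i$-submodules of weight modules and commutes with all $\B_i$-linear maps between such sums.

By \eqref{eq:cross}, the map $\xi\mapsto\sum_jc_{e_j,\vv^\lambda}\xi\otimes e_j$ from $H$ to $H\otimes L(\lambda)$ is $\B$-linear. Project the second factor onto $\U_iv_\lambda$, a simple $\U_i$-module of highest weight $r_i\lambda$. We obtain a $\B_i$-linear map $\phi$, so $\phi\T_i=\Delta(\T_i)\phi$. Apply $1\otimes\bar v_\lambda$ and use part (iii). This gives $z_\lambda\T_i=C\,\T_iz_{r_i\lambda}$, with a constant $C$ that does not depend on $H$. The trivial representation shows that $C=1$.
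\end{proof}

\subsection{The Mautner phenomenon}
For $\lambda\in\Lambda^-$ put $J(\lambda)=\{k\in\I:(\lambda,\alpha_k)=0\}$. This set is $\tau$-stable and contains $\I_\bullet$.

\begin{lem}\label{lem:fixed}
Let $\pi$ be a $*$-representation of $\cO$ on a Hilbert space, and let $0\neq\lambda\in\Lambda^-$.
\begin{enumerate}[(i)]
\item The operator $z_\lambda$ is power bounded. The Ces\`aro means of its powers converge strongly to the orthogonal projection $\Pi$ onto $\ker(z_\lambda-1)$, and $\Pi$ commutes with $\cO$.
\item If $a\in\cO$ vanishes on $\U_{J(\lambda)}\U^0$, then $a\Pi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We first recall why $\pi$ is bounded for the norm of $C(U_q)$, cf.\ \cite{Li}. Since the counit is bounded, $\|\pi(a)\|\leq\|(\id\otimes\pi)\Delta(a)\|$. The map $\int\otimes\,\id$ is faithful and sends $(\id\otimes\pi)\Delta(a)$ to the scalar $\int a$. So the latter norm equals $\lim_n(\int(a^*a)^n)^{1/2n}=\|a\|$. Therefore $\pi$ is a subrepresentation of the restriction of a representation of $C(U_q)$, and we may assume that $\pi$ is defined on $C(U_q)$.

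Let $N$ be the fixed space of $c_{v_\lambda,v_\lambda}$, and let $\mathbb U=\mathbb U_{L(\lambda)}$. By unitarity, $\xi\in N$ if and only if $\mathbb U(\xi\otimes v_\lambda)=\xi\otimes v_\lambda$. Let $\xi\in N$, and let $f,x$ be weight vectors in a weight module $V$. By \eqref{eq:R} we have $\hat R(x\otimes v_\lambda)=v_\lambda\otimes K_{-\lambda}x$. Apply the identity $\mathbb U_{L(\lambda)\otimes V}(1\otimes\hat R)=(1\otimes\hat R)\mathbb U_{V\otimes L(\lambda)}$ to $\xi\otimes x\otimes v_\lambda$, and pair the last leg with $f$. For $\eta=c_{f,x}\xi$ this gives
\[
\mathbb U(\eta\otimes v_\lambda)=q^{(\lambda,\wt x-\wt f)}\,\eta\otimes v_\lambda .
\]
As $\mathbb U$ is unitary, $\eta=0$ unless $(\lambda,\wt x-\wt f)=0$, and in all cases $\eta\in N$. So $N$ reduces $C(U_q)$.

The map $x\mapsto c_{v_{n\lambda},x}$ on $L(n\lambda)$ defines a contractive homomorphism $\mathfrak A\to C(U_q)$ that sends $\vv^\lambda$ to $z_\lambda$. By the previous paragraph, $\mathfrak I_\lambda$ acts by zero on $N$. Lemma \ref{lem:power} and Proposition \ref{prop:bound} now show that $z_\lambda$ is power bounded and that $\ker(1-z_\lambda)=(g')^{-1}N=N$. The mean ergodic theorem for power bounded operators, applied on $N^\perp$, gives (i).

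If $w\lambda\neq\lambda$ and $f\in L(\lambda)_{w\lambda}$, then $c_{f,v_\lambda}$ vanishes on $N$. So the irreducible representations of the image of $C(U_q)$ in $B(N)$ correspond, in Theorem \ref{thm:soi}, to elements of the stabilizer $W_{J(\lambda)}$ of $\lambda$. This gives (ii).
\end{proof}

\begin{thm}\label{thm:moore}
Let $\mathfrak g_\R$ be simple, let $H$ be a unitary module, and let $0\neq\lambda\in\Lambda^-$. Let $\Pi$ be the projection of $\bar H$ onto the fixed space of $z_\lambda$. Then $\Pi H$ is a unitary module and $\Pi:H\to\Pi H$ is $\cD$-linear. Moreover, there is $N\geq1$ such that $z_\mu\Pi=\Pi$ for all $\mu\in N\Lambda^-$.
\end{thm}
\begin{proof}
Write $z=z_\lambda$ and $J=J(\lambda)$. The algebra $\B$ acts on the product $\widehat H\supset\bar H$ of the completed isotypic components of $H$. We first show that $\Pi H$ is a $\B$-submodule of $\widehat H$.

The Hopf $*$-subalgebra generated by $\U_J$ and the $K_\mu$ with $(\mu,\lambda)=0$ acts on $v_\lambda$ by the counit. By \eqref{eq:cross}, its intersection with $\B$ commutes with $z$, and hence with $\Pi$. This intersection is stable under $*$ and contains all generators of $\B$ except the $B_i$ with $i\notin J$.

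Let $i\notin J$. The second legs of $\Delta(B_i)-B_i\otimes K_i^{-1}-1\otimes F_i$ strictly raise weights, so they are killed by $\bar v_\lambda$. Thus \eqref{eq:cross} gives
\[
zB_i=sB_iz+y,\qquad\text{where}\quad s=q^{-(\lambda,\alpha_i)}<1,\quad y=z\triangleleft F_i\in\cO .
\]
By induction, $z^nB_i=s^nB_iz^n+\sum_{k<n}s^kz^{n-1-k}yz^k$. Take matrix coefficients between vectors of $H$ and pass to Ces\`aro means. By Lemma \ref{lem:fixed}(i) we get $\Pi B_i=(1-s)^{-1}\Pi y$ on $H$. Taking adjoints gives $B_i^*\Pi\xi=(1-s)^{-1}\Pi y^*\xi$ for $\xi\in H$. The adjoints of the generators also generate $\B$, so $\Pi H$ is $\B$-stable.

Consequently, for $b\in\B$ and $\xi,\xi'\in H$,
\[
\langle\xi',b\Pi\xi\rangle=\langle\Pi\xi',b\Pi\xi\rangle=\langle b^*\Pi\xi',\Pi\xi\rangle=\langle b^*\Pi\xi',\xi\rangle=\langle\xi',\Pi b\xi\rangle .
\]
So $\Pi$ commutes with $\B$ as well as with $\cO$. This proves the first assertion.

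Let $\Gamma$ be the monoid of all $\mu\in\Lambda^-$ with $z_\mu=1$ on $\Pi H$. Let $\mu\in\Gamma$ and $i\notin J(\mu)$. We claim that $\nu=\mu+r_i\mu$ lies in $\Gamma$. For $\beta_j\neq\beta_i$ we have $(r_i\mu,\beta_j)\leq0$, with strict inequality if $(\beta_i,\beta_j)\neq0$. Since $(\nu,\beta_i)=0$, the weight $\nu$ is antidominant.

The product $z_\mu z_{r_i\mu}$ equals $c_{f,v}$, where $v$ is spherical, and $f$ has weight $\nu$ and is killed by the $F_k$ with $k\in J(\mu)$. On $\U_{J(\mu)}\U^0$ we may replace $v$ by its projection onto the simple module $\U_{J(\mu)}f$, and this projection is spherical for $\B_{J(\mu)}$. The same description applies to $z_\nu$, and both functions take the value $1$ at $1$. By the uniqueness in Lemma \ref{lem:CH}, they agree on $\U_{J(\mu)}\U^0$. Lemma \ref{lem:fixed}(ii) gives $z_\nu=z_\mu z_{r_i\mu}$ on $\Pi H$. By Proposition \ref{prop:conj}, we have $z_{r_i\mu}=\T_i^{-1}z_\mu\T_i=1$ on $\Pi H$. This proves the claim.

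The restricted root system is irreducible. Starting from $\lambda$ and repeatedly replacing $\mu$ by $2\mu+r_i\mu$, we therefore reach $\mu\in\Gamma$ with $J(\mu)=\I_\bullet$. The elements $\mu-r_i\mu$ span $\mathfrak a^*$, so $\Z\Gamma$ has finite index in $\Lambda$. Finally $\Gamma=\Z\Gamma\cap\Lambda^-$, because $\mu\mapsto z_\mu$ is multiplicative on $\Lambda^-$.
\end{proof}

\section{Property (T)}\label{sec:T}
We reduce property (T) to a statement about characters of $\cH$, and then treat higher rank and rank one separately.

\subsection{The spherical unitary dual}
Let $e\in C^*(G_q)$ be the projection onto the spherical vectors. By \eqref{eq:cross},
\[
e\,c_{f,\vv^\lambda}\,b=e\,c_{b^*f,\vv^\lambda}\qquad\text{for }b\in\B .
\]
Since $\B^+L(\lambda)$ is the orthogonal complement of $\vv^\lambda$, it follows that
\begin{equation}\label{eq:corner}
e\varphi_\lambda=e\varphi_\lambda e\qquad\text{and}\qquad eae=\epsilon(a)\,e\varphi_\lambda e\quad\text{for }a\in\cO_\lambda .
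\end{equation}
So $\varphi\mapsto e\varphi e$ is a homomorphism from $\cH$ onto a dense subalgebra of $eC^*(G_q)e$. This corner is thus commutative, and its spectrum is a compact set $\Omega$ of characters of $\cH$. Each $\chi\in\Omega$ satisfies $|\chi(\varphi_\lambda)|\leq1$ and defines a state on $\cD$ by
\begin{equation}\label{eq:state}
\omega_\chi(ab)=\chi(\varphi_\lambda)\epsilon(a)\epsilon(b),\qquad a\in\cO_\lambda,\ b\in\B .
\end{equation}
The spectrum of a corner is an open subset of the spectrum of the algebra. Hence $G_q$ has property (T) if and only if $\epsilon$ is isolated in $\Omega$.

\subsection{Higher rank}

\begin{thm}\label{thm:high}
If $\mathfrak g_\R$ is simple of real rank at least two, then $G_q$ has property (T).
\end{thm}
\begin{proof}
Suppose that $\chi_n\to\epsilon$ with $\chi_n\in\Omega\setminus\{\epsilon\}$. Under \eqref{eq:HC}, the character $\epsilon$ is evaluation at the point $e^\mu\mapsto q^{(\rho,\mu)}$. This point has trivial stabilizer in $W^\Sigma$, because $(\rho,\beta_i)>0$ for all $i$. So the quotient by $W^\Sigma$ is a local homeomorphism there, and for large $n$
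\[
\chi_n(\varphi_\lambda)=\|\vv^\lambda\|^{-2}\sum_\mu\|\vv^\lambda_\mu\|^2\exp((\zeta_n,\mu)),\qquad0\neq\zeta_n\in\mathfrak a^*\otimes\C,\quad\zeta_n\to0 .
\]
After passing to a subsequence, $\zeta_n/|\zeta_n|$ tends to some $\zeta\neq0$. Then $(\omega_{\chi_n}-\epsilon)/|\zeta_n|$ converges pointwise to a functional $\ell$ on $\cD$. It vanishes on $\cD\B^+$ and satisfies
\[
\ell(z_\nu)=(\zeta,m(\vv^\nu))\qquad\text{for }\nu\in\Lambda^- .
\]
The form $\ell(x^*x')$ on $\ker\epsilon\subset\cD$ is positive semidefinite and invariant under left multiplication. The quotient $H$ by its null space is a subquotient of $\cD/\cD\B^+$, and so is a unitary module. Write $[x]\in H$ for the class of $x$.

Fix $j\in\I_\circ$. As the rank is at least two, there is a weight $\lambda$ as in Proposition \ref{prop:wall}. Let $\Pi$ and $N$ be as in Theorem \ref{thm:moore}, and choose $\mu\in N\Lambda^-$ with $(\mu,\beta_j)\neq0$. For $k,n\geq0$ we have
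\[
\ell\big(z_\lambda^nz_\mu^k(z_\mu-1)^3\big)=\big\langle[z_\mu^*-1],\ z_\lambda^n(z_\mu-1)z_\mu^k\,[z_\mu-1]\big\rangle .
\]
The Ces\`aro limit of the right side as $n\to\infty$ is zero, since $\Pi(z_\mu-1)=0$. By Proposition \ref{prop:wall}, the left side tends to the third difference of the sequence $k\mapsto(\zeta,\beta_j)\,t(k\mu)$. So this sequence is a polynomial in $k$. It is bounded and vanishes at $k=0$, so it is zero. As $t(\mu)>0$, we get $(\zeta,\beta_j)=0$. This holds for all $j$, which contradicts $\zeta\neq0$.
\end{proof}

\subsection{Rank one}
Let $\mathfrak g_\R$ be one of the algebras in the table below. Here $h$ is the Coxeter number of $\mathfrak g$, and $d$ is the dimension of the quaternions or the octonions.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $\mathfrak g_\R$ & $\mathfrak g$ & $\beta$ & $h$ & $d$\\ \hline
$\mathsf{CII}$ & $\mathfrak{sp}(n,1)$, $n\geq2$ & $\mathsf C_{n+1}$ & $\omega_2$ & $2n+2$ & $4$\\ \hline
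$\mathsf{FII}$ & $\mathfrak f_{4(-20)}$ & $\mathsf F_4$ & $\omega_4$ & $12$ & $8$\\ \hline
\end{tabular}
\end{center}
There is one white node $i$, and $\beta=\beta_i$ is the highest short root. We have $\Lambda=\Z\beta$, $(\rho,\beta)=h-1$ and $\tau_1=\id$. Put $V=L(-\beta)$, and let $v\in V$ be a spherical unit vector. The function $\varphi=\varphi_{-\beta}$ generates $\cH$. As $\cO_{-\beta}$ is stable under $*$, equation \eqref{eq:corner} shows that $\chi(\varphi)$ is real for $\chi\in\Omega$.

For $k=0,1,2$, the module $L(-k\beta)$ occurs once in $V\otimes V$. Classically all three lie in the symmetric square; the cases $k=0,1$ come from the trace form and the product of a Jordan algebra. So the space $\mathcal E$ of spherical vectors in $V\otimes V$ has an orthonormal basis $f_k\in L(-k\beta)$. By \eqref{eq:RR} and continuity in $q$,
\[
\hat R^{-1}f_k=\theta_kf_k,\qquad(\theta_0,\theta_1,\theta_2)=(q^{-2h},q^{-h},q^2).
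\]

The map $T\mapsto(T\otimes1)f_0$ is a bijection $\mathrm{End}_\B(V)\to\mathcal E$. So $\mathrm{End}_\B(V)$ is a three-dimensional $C^*$-algebra, spanned by orthogonal projections $p_0,p_1,p_2$, where $p_0$ projects onto $v$. Normalizing the vectors $(p_\delta\otimes1)f_0$ gives a second orthonormal basis $u_0=v\otimes v,\,u_1,\,u_2$ of $\mathcal E$.

Put $w_k=|\langle f_k,u_0\rangle|^2$. Then $\varphi^2=\sum_kw_k\varphi_{-k\beta}$, and $w_2\neq0$ by \eqref{eq:cartan}. In the notation of \eqref{eq:dual} we may take $f_0=(\dim_qV)^{-1/2}\sum_je_j\otimes\bar e_j$. Lemma \ref{lem:W} gives $\langle v,K_{-2\rho}v\rangle=1$, so we may take $u_0=v\otimes\bar v$, and then
\begin{equation}\label{eq:w0}
\langle f_0,u_0\rangle=(\dim_qV)^{-1/2}.
\end{equation}

The next lemma determines the transition matrix between the two bases from eigenvalues. Rigidity arguments of this kind are familiar for small representations of braid groups, cf.\ \cite{TW}.

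\begin{lem}\label{lem:rigid}
Put $\kappa_1=-q^{2-h-d}$ and $\kappa_2=q^{d-2h}$. Then
\begin{equation}\label{eq:w0b}
w_0=\frac{(\theta_0-\kappa_1)(\theta_0-\kappa_2)}{(1-\kappa_1)(1-\kappa_2)}\cdot\frac{(1-\theta_1)(1-\theta_2)}{(\theta_0-\theta_1)(\theta_0-\theta_2)}.
\end{equation}
After possibly exchanging $p_1$ and $p_2$, there is a constant $C\neq0$ with
\[
\langle f_k,u_2\rangle=C\gamma_k\langle f_k,u_0\rangle,\qquad\text{where}\quad\gamma_k=\frac{\theta_k-1}{\theta_k-\kappa_2}.
\]
\end{lem}
\begin{proof}
The equation $B_iv=0$ shows that $F_iv_0$ is a nonzero multiple of $T_{w_\bullet}(E_i)v_{-\beta}\neq0$. So $0$ is a weight of $v$, and Proposition \ref{prop:T}(i) gives $\vartheta(\beta)=1$. Hence $\cK$ fixes all spherical vectors. On $V$ write $\cK=p_0+k_1p_1+k_2p_2$, and put $k_0=1$. The operator $A=\cK\otimes1$ on $\mathcal E$ satisfies $Au_\delta=k_\delta u_\delta$. By Theorem \ref{thm:K}(ii),
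\[
(\hat RA)^2=\Delta(\cK)=1\qquad\text{on }\mathcal E .
\]

Let $V_-$ be the sum of the $V_\mu$ with $(\mu,\beta)<0$. By Theorem \ref{thm:K}(iii), $\cK V_-$ is orthogonal to $V_-$. Since $\dim V_-\geq2$, there is a nonzero $x\in V_-$ orthogonal to $v$, and then $k_1\|p_1x\|^2+k_2\|p_2x\|^2=0$. So $k_1/k_2<0$.

The relation $A\hat RA=\hat R^{-1}$ and its adjoint give $A\hat Ru_0=A^*\hat Ru_0$. The vector $u_0$ is not an eigenvector of $\hat R$, because $w_0w_2\neq0$. So one of $k_1,k_2$ is real, and we may assume that $k_1<0<k_2$. Thus $\hat RA$ is an involution with negative determinant. It is not $-1$, again because $u_0$ is not an eigenvector of $\hat R$, so it is a reflection. It follows that $k_1k_2=-\theta_0\theta_1\theta_2$, and that the self-adjoint operator $\hat R^{-1}-A$ has rank one. Write it as $\pm y\langle y,\cdot\rangle$. Then
\begin{equation}\label{eq:cauchy}
(\theta_k-k_\delta)\langle f_k,u_\delta\rangle=\pm\langle f_k,y\rangle\langle y,u_\delta\rangle .
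\end{equation}

Put $g(t)=(t-k_1)(t-k_2)$. Comparing characteristic polynomials gives
\[
\frac{(t-1)g(t)}{\prod_l(t-\theta_l)}=1\pm\sum_k\frac{|\langle f_k,y\rangle|^2}{t-\theta_k}.
\]
By \eqref{eq:cauchy} with $\delta=0$, the $w_k$ are therefore proportional to the residues at $\theta_k$ of $g(t)/\big((t-1)\prod_l(t-\theta_l)\big)$. The four residues of this function sum to zero, and $\sum w_k=1$. So $g(1)\neq0$, and \eqref{eq:w0b} holds with $k_\delta$ in place of $\kappa_\delta$.

A monic quadratic $g$ with given $g(0)<0$ is determined by the ratio $g(\theta_0)/g(1)$. We have $\kappa_1\kappa_2=-\theta_0\theta_1\theta_2$. By Appendix \ref{app}, the right side of \eqref{eq:w0b} equals $1/\dim_qV$, which is $w_0$ by \eqref{eq:w0}. Hence $k_1=\kappa_1$ and $k_2=\kappa_2$. Since $0<d<h$, neither $1$ nor $\kappa_2$ is among the $\theta_k$. The last assertion now follows from \eqref{eq:cauchy}.
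\end{proof}

\begin{thm}\label{thm:one}
Let $\mathfrak g_\R$ be $\mathfrak{sp}(n,1)$ with $n\geq2$, or $\mathfrak f_{4(-20)}$. Every $\chi\in\Omega\setminus\{\epsilon\}$ satisfies
\[
\chi(\varphi)\leq1-\frac{(1-q^{d-2})(1-q^h)}{1+q^{h+d-2}}<1 .
\]
In particular, $G_q$ has property (T).
\end{thm}
\begin{proof}
Put $x_k=\chi(\varphi_{-k\beta})$ and $x=x_1$. Define $T\in\mathrm{End}_\B(V)$ by
\[
(T\otimes1)f_0=\sum_kx_k\langle f_k,u_0\rangle f_k .
\]
By \eqref{eq:state} and \eqref{eq:w0}, for $f,f'\in V$ we have
\[
\omega_\chi(c_{f,v}c_{f',v})=\langle T^*f\otimes f',f_0\rangle,\qquad\int c_{f,v}c_{f',v}=w_0^{1/2}\langle f\otimes f',f_0\rangle .
\]
Take $0\neq f\in p_2V$, and choose $f'$ with $c_{f',v}=c_{f,v}^*$. Since $\omega_\chi$ is positive and $\int$ is faithful, the eigenvalue of $T$ on $p_2V$ is nonnegative. By Lemma \ref{lem:rigid},
\[
0\leq\big\langle(p_2\otimes1)f_0,(T\otimes1)f_0\big\rangle=|C|^2\gamma_0w_0^{1/2}\sum_k\gamma_kw_kx_k .
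\]
Both $\gamma_0$ and $\gamma_2$ are positive. Eliminating $x_2$ by means of $x^2=w_0+w_1x+w_2x_2$, we obtain
\[
\gamma_2x^2+w_1(\gamma_1-\gamma_2)x+w_0(\gamma_0-\gamma_2)\geq0 .
\]
This quadratic vanishes at $x=1$, because $u_2$ is orthogonal to $u_0$. By \eqref{eq:w0b}, its other root is
\[
w_0\frac{\gamma_0-\gamma_2}{\gamma_2}=w_0\frac{(\kappa_2-1)(\theta_2-\theta_0)}{(\theta_0-\kappa_2)(\theta_2-1)}=\frac{(\theta_0-\kappa_1)(\theta_1-1)}{(1-\kappa_1)(\theta_0-\theta_1)}=\frac{q^{d-2}+q^h}{1+q^{h+d-2}} .
\]
This is the stated bound, and it is less than $1$ because $d>2$. For $\chi\neq\epsilon$ we have $x<1$, so $x$ is at most this root.
\end{proof}

Theorems \ref{thm:high} and \ref{thm:one}, together with the classification of real forms of rank one, prove Theorem \ref{thm:main}.

\subsection{A comparison with Arano's theorem}
For a Satake diagram of diagonal type, $G$ is complex, and Theorem \ref{thm:high} recovers the result of \cite{Ara17}. The proof there compares the quantum and classical unitary duals. Our proof works at a fixed $q$ and needs no classification of representations of $G_q$. In the complex case, property (T) is often phrased through multipliers \cite{PV,Ara18}. This formulation extends to real groups.

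Let $C(U_q/K_q)$ be the closure of $\cO$ in $C(U_q)$. An equivariant linear map $\Phi$ on it acts on each $\cO_\lambda$ by a scalar $\Phi(\lambda)$. Let $F$ be a finite generating set of $\Lambda^-$.

\begin{cor}\label{cor:markov}
Let $G$ be as in Theorem \ref{thm:main}. There is a constant $C$ such that every unital positive equivariant map $\Phi$ on $C(U_q/K_q)$ satisfies
\[
\sup_{\lambda\in\Lambda^-}|1-\Phi(\lambda)|\leq C\sum_{\lambda\in F}\operatorname{Re}\,(1-\Phi(\lambda)).
\]
In particular, if $\Phi_t(\lambda)=e^{-t\psi(\lambda)}$ defines a semigroup of such maps, then $\psi$ is bounded.
\end{cor}
\begin{proof}
Extend the state $\omega=\epsilon\circ\Phi$ from $\cO$ to $\cD$ by $\omega(ab)=\omega(a)\epsilon(b)$. By \eqref{eq:cross} and \eqref{eq:Sinv}, we also have $\omega(ba)=\epsilon(b)\omega(a)$. Hence $\omega$ is positive on $\cD$, and it is the state of a spherical vector in a unitary quotient of $\cD/\cD\B^+$. So $\Phi(\lambda)$ is the integral of $\chi(\varphi_\lambda)$ against a probability measure $p$ on $\Omega$, and $|1-\Phi(\lambda)|\leq2p(\Omega\setminus\{\epsilon\})$. The function $\sum_{\lambda\in F}\operatorname{Re}\,(1-\chi(\varphi_\lambda))$ is strictly positive on the compact set $\Omega\setminus\{\epsilon\}$. This proves the inequality. For the last assertion, divide by $t$ and let $t\to0$.
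\end{proof}

\appendix
\section{The quantum dimension in Lemma \ref{lem:rigid}}\label{app}
Write $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $\{k\}=q^k+q^{-k}$. Weyl's formula for $\dim_qV=\operatorname{tr}_V(K_{-2\rho})$ gives
\[
[2n+3]\,\frac{[2n]\,\{n+2\}}{[2]\,\{n\}}\quad\text{in type }\mathsf{CII},\qquad[13]\,\frac{[8]\,\{9\}}{[4]\,\{3\}}\quad\text{in type }\mathsf{FII}.
\]
With $x=q^h$, $y=q^d$ and $s=q^{-2}$, both cases read
\[
\dim_qV=[h+1]\,\frac{[h-\frac d2]\,\{\frac{h+d-2}2\}}{[\frac d2]\,\{\frac{h-d+2}2\}}=\frac{(x^2-s)(x^2-y)(1+sxy)}{x^2(1-s)(y-1)(x+sy)} .
\]
On the other hand, $(\theta_0,\theta_1,\theta_2)=(x^{-2},x^{-1},s^{-1})$, $\kappa_1=-1/(sxy)$ and $\kappa_2=y/x^2$. The two factors on the right side of \eqref{eq:w0b} are therefore
\[
\frac{(x+sy)(1-y)}{x(1+sxy)(x^2-y)}\qquad\text{and}\qquad\frac{x^3(1-s)}{s-x^2},
\]
and their product is $1/\dim_qV$.

\end{document}
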